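\documentclass[12pt]{amsart}

\usepackage[paper=a4paper,left=2.95cm,right=2.95cm,top=3.7cm,bottom=3.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\setZ}{\mathbb{Z}}

\begin{document}

\title[Decompositions of factor codes]{Decompositions of factor codes by revealing one symbol at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Jung and Lee proved that the entropies of the subshifts through which a factor code between sofic shifts decomposes are dense between the entropy of the image and that of the domain, and that shifts of finite type suffice when the domain is of finite type. We give a short elementary proof of both assertions. A single finite sequence of codes leads from the image to the domain, and a direct count shows that each step adds little entropy.
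\end{abstract}

\maketitle

\section{Introduction}

Writing a code as a composition of other codes is an old theme in symbolic dynamics, going back to Williams' description of conjugacies by splittings and amalgamations \cite{Wil}. When entropy is preserved there is little freedom. By a theorem of Boyle \cite{Boy}, a finite-to-one factor code between irreducible shifts of finite type passes through such shifts in only finitely many ways, up to conjugacy. When entropy drops, the situation is very different.

Let $\phi : X \to Y$ be a factor code. Call a shift space $Z$ \emph{intermediate} if there are factor codes $\phi_1 : X \to Z$ and $\phi_2 : Z \to Y$ with $\phi = \phi_2 \circ \phi_1$, and put
\begin{align*}
    \cS(\phi) &= \{ h(Z) : Z \text{ is intermediate} \}, \\
    \cS_0(\phi) &= \{ h(Z) : Z \text{ is intermediate and of finite type} \}.
\end{align*}
For irreducible shifts of finite type, Boyle and Tuncel \cite{BT} found that $\cS_0(\phi)$ accumulates at each of its points above $h(Y)$. Hong, Jung and Lee then obtained the following theorem \cite[Theorem 1.1]{HJL}, which we reprove in \S 3 (see Theorems \ref{thm:general} and \ref{thm:SFT}).

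\begin{thm}\label{thm:main}
    For every factor code $\phi : X \to Y$ between shift spaces, $\cS(\phi)$ is a dense subset of $[h(Y),h(X)]$. When $X$ is of finite type, so that $Y$ is sofic, the smaller set $\cS_0(\phi)$ is dense in this interval as well.
\end{thm}

The theorem is stated in \cite{HJL} for sofic shifts. It is observed there that the first assertion for arbitrary shift spaces follows from the work of Lindenstrauss \cite{Lin} on lowering entropy. McGoff and Pavlov \cite{MP} extended that assertion to countable amenable groups by means of a generalized marker lemma. The results of \cite{HJL} on embeddings are independent of Theorem \ref{thm:main} and are not considered here.

The proof in \cite{HJL} combines two constructions. The first starts from Marcus' theorem on finite type subsystems of sofic shifts \cite{Mar} and produces a sofic intermediate shift near a given entropy. The second sorts long words by their self-overlaps and produces an intermediate shift of finite type with entropy near that of the image. In both, entropy is estimated by passing to a decreasing limit of auxiliary subshifts, locating the nonwandering set of the limit, and applying the variational principle.

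We use one construction and one count. Pass to a higher block shift and order its symbols arbitrarily. Starting from $\phi(x)$, reveal the symbols of $x$ at its local minima, then all occurrences of the second symbol, then all occurrences of the third, and so on until $x$ is fully visible. Each step costs little entropy, because the occurrences of a word of length $n$ at $n$ consecutive positions are determined by the first and the last of them. The entropies therefore cross $[h(Y),h(X)]$ in small steps. If $X$ is of finite type, then so is every stage after the initial one.

Two of the ingredients are borrowed. Keeping local minima, so that synchronizing symbols appear with bounded gaps, is the device of \cite[Proposition 3.4]{HJL}, and our Proposition \ref{prop:SFT} is a version of the claim proved there. Obtaining density from a finite family with small entropy gaps is also the strategy of \cite{MP} and, for subsystems, of \cite{Des}. The simplification comes from the symbol-by-symbol interpolation and the count in Lemma \ref{lem:step}. They replace the whole first construction of \cite{HJL}, the analysis of self-overlaps and all the arguments with limit subshifts. Nothing is assumed beyond the textbook facts in \S 2.

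\section{Background}

Our reference is \cite{LM}. For a (nonempty) shift space $X$, let $\B_l(X)$ be the set of its words of length $l$, and $\B(X)$ the set of all its words. Its \emph{entropy} is $h(X) = \lim_l \frac1l \log |\B_l(X)|$. A \emph{code} is a sliding block code, and a \emph{factor code} is a surjective one. The image of a code is a shift space whose entropy is at most that of the domain. For a $1$-block code $\phi$ we write $\phi$ also for the map on symbols. All intervals of coordinates are intervals in $\setZ$.

A shift space $Z$ is \emph{of finite type} if it can be defined by finitely many forbidden words, and \emph{$1$-step} if these can be taken of length $2$. By \cite[Theorem 2.1.8]{LM}, $Z$ is of finite type if and only if there is an $M$ such that
\begin{equation}\label{eq:criterion}
    uv,\ vw \in \B(Z) \text{ and } |v| \geq M \quad \Longrightarrow \quad uvw \in \B(Z).
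\end{equation}

Let $\phi : X \to Y$ be a factor code for which $x_{[-s,s]}$ determines $\phi(x)_0$, and let $n \geq 2s+1$. Replacing each $x_i$ by the word $x_{[i-s,\,i-s+n-1]}$ is a conjugacy from $X$ onto the \emph{higher block shift} $X^{[n]}$. It turns $\phi$ into a $1$-block code and changes neither $\cS(\phi)$ nor $\cS_0(\phi)$. If $X$ is of finite type, then $X^{[n]}$ is $1$-step for all large $n$. Moreover, two blocks of length $n$ that start less than $n$ apart cover every block that starts between them. Thus, for every sufficiently large $n$, we may replace $X$ by $X^{[n]}$, rename its symbols, and assume the following.
\begin{enumerate}
    \item[(a)] The code $\phi$ is $1$-block. The symbols of $X$ are $1, \dots, N$, and none of them is a symbol of $Y$.
    \item[(b)] For $l \leq n$, a word in $\B_l(X)$ is determined by its first and last symbols.
    \item[(c)] If $X$ is of finite type, then it is $1$-step.
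\end{enumerate}

\section{Decompositions of factor codes}

Let $\phi : X \to Y$ be a factor code satisfying (a)--(c) for some $n \geq 2$, and put $m = nN$. The \emph{window} of a coordinate $i$ is the interval $[i-m,i+m]$. Call $i$ a \emph{local minimum} of a sequence $x$ if $x_i \leq x_j$ for all $j$ in the window of $i$. For $x \in X$ let
\[
    D_1(x) = \{ i : i \text{ is a local minimum of } x \}, \qquad
    D_t(x) = \{ i : x_i = t \} \quad (2 \leq t \leq N).
\]
Note that $D_1(x)$ contains every $i$ with $x_i = 1$. For $0 \leq t \leq N$, define a code $\psi_t$ on $X$ by
\[
    \psi_t(x)_i =
    \begin{cases}
        x_i & \text{if } i \in D_1(x) \cup \dots \cup D_t(x), \\
        \phi(x_i) & \text{otherwise,}
    \end{cases}
\]
and let $Z_t = \psi_t(X)$. Then $Z_0 = Y$ and $Z_N = X$. Every $Z_t$ is intermediate, since $\phi$ is $\psi_t$ followed by the $1$-block code that applies $\phi$ to the symbols of $X$ and fixes those of $Y$.

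\begin{lem}\label{lem:step}
    For $1 \leq t \leq N$ we have $h(Z_t) \leq h(Z_{t-1}) + \frac1n \log(2n^2)$.
\end{lem}

\begin{proof}
    Let $x \in X$ and $D = D_t(x)$. If $p, q \in D$ and $0 \leq q-p \leq m$, then
    \begin{equation}\label{eq:between}
        x_p = x_q \quad \text{and} \quad D \cap [p,q] = \{ i \in [p,q] : x_i = x_p \}.
    \end{equation}
    For $t \geq 2$ this is the definition of $D$. For $t = 1$, any two local minima at distance at most $m$ carry the same symbol, as each lies in the window of the other. Conversely, the window of any $i \in [p,q]$ is covered by the windows of $p$ and $q$, where all symbols are at least $x_p$. So $x_i = x_p$ implies $i \in D$.

    Fix an interval $I$ of length $m$ and cut it into $N$ intervals of length $n$. By \eqref{eq:between}, $x$ has a single value $a$ on $D \cap I$ (take $a = 1$ if this set is empty). For each of the $N$ pieces $J$, record the first and last elements $p, q$ of $D \cap J$, or the fact that there are none. There are at most $1 + n(n+1)/2 \leq n^2$ possible records for each piece. By (b), the data $a, p, q$ determine $x_{[p,q]}$, and then by \eqref{eq:between} they determine $D \cap J$. Hence, as $x$ ranges over $X$, the pair $(a, D \cap I)$ takes at most $N n^{2N} \leq (2n^2)^N$ values.

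    This pair determines $\psi_t(x)_I$ from $\psi_{t-1}(x)_I$: one writes $a$ at the coordinates in $D \cap I$. Applying this to $k$ consecutive intervals of length $m$ gives
    \[
        |\B_{km}(Z_t)| \leq (2n^2)^{kN} \, |\B_{km}(Z_{t-1})|.
    \]
    Take logarithms, divide by $km = knN$, and let $k \to \infty$.
\end{proof}

The first half of Theorem \ref{thm:main} follows at once.

\begin{thm}\label{thm:general}
    If $\phi : X \to Y$ is a factor code between shift spaces, then $\cS(\phi)$ is dense in $[h(Y),h(X)]$.
\end{thm}

\begin{proof}
    Let $h \in [h(Y),h(X)]$ and $\epsilon > 0$. Arrange (a)--(c) with $n$ so large that $\frac1n \log(2n^2) < \epsilon$. Since $Z_N = X$, there is a least $t \geq 1$ with $h(Z_t) \geq h$. Then $h(Z_{t-1}) \leq h$, by minimality if $t \geq 2$ and because $Z_0 = Y$ if $t = 1$. Lemma \ref{lem:step} gives $h \leq h(Z_t) < h + \epsilon$.
\end{proof}

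For the second half we check that the same shifts are of finite type.

\begin{prop}\label{prop:SFT}
    If $X$ is of finite type, then so is $Z_t$ for $1 \leq t \leq N$.
\end{prop}

\begin{proof}
    For $x \in X$ put $\bar x_i = \max(x_i,t)$. A coordinate $i$ is a local minimum of $\bar x$ exactly when $x_i \leq t$ or $i$ is a local minimum of $x$. So $\psi_t$ keeps the symbols of $x$ at the local minima of $\bar x$, and applies $\phi$ elsewhere.

    We verify \eqref{eq:criterion} with $M = 2Nm+1$. Let $uv, vw \in \B(Z_t)$ with $|v| \geq M$. Choose $x, y \in X$ so that $uv$ occurs in $\psi_t(x)$ and $vw$ occurs in $\psi_t(y)$, with $v$ occupying the same interval $I \supset [-Nm,Nm]$ in both. Starting at $0$, move to a coordinate of the current window where $\bar x$ is strictly smaller, for as long as this is possible. After fewer than $N$ moves we stop at a local minimum $p \in I$ of $\bar x$. Then $\psi_t(y)_p = \psi_t(x)_p = x_p$, which is not a symbol of $Y$. Hence $p$ is also a local minimum of $\bar y$, and $y_p = x_p$. By (c), the point $z$ that agrees with $x$ on $(-\infty,p]$ and with $y$ on $[p,\infty)$ belongs to $X$.

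    Let $i \leq p$. We claim that $\bar z$ and $\bar x$ have the same minimum on the window of $i$. This is clear if the window lies in $(-\infty,p]$. Otherwise it contains $p$, and the two sequences can differ in it only at coordinates $j \in (p,p+m]$. At these coordinates both $\bar x_j$ and $\bar z_j = \bar y_j$ are at least $\bar x_p = \bar y_p$, so they do not affect the minimum. This proves the claim. Since $z_i = x_i$, it follows that $\psi_t(z)_i = \psi_t(x)_i$. By symmetry, $\psi_t(z)_i = \psi_t(y)_i$ for $i \geq p$. Thus $uvw$ occurs in $\psi_t(z)$.
\end{proof}

\begin{thm}\label{thm:SFT}
    If $\phi : X \to Y$ is a factor code and $X$ is of finite type, then $\cS_0(\phi)$ is dense in $[h(Y),h(X)]$.
\end{thm}

\begin{proof}
    The shift $Z_t$ found in the proof of Theorem \ref{thm:general} has $t \geq 1$, so it is of finite type by Proposition \ref{prop:SFT}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

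\begin{rem}
    The construction gives slightly more, because the shifts $Z_t$ form a chain. For $t \geq 2$, all occurrences of $1, \dots, t$ in $x$ are visible in $\psi_t(x)$. One therefore obtains $\psi_{t-1}(x)$ from $\psi_t(x)$ by changing the symbol $t$ to $\phi(t)$ wherever its window contains one of $1, \dots, t-1$. So for every $\epsilon > 0$, the code $\phi$ is a composition of factor codes
    \[
        X \cong Z_N \to Z_{N-1} \to \dots \to Z_1 \to Z_0 = Y,
    \]
    each of which lowers entropy by less than $\epsilon$, and $Z_1, \dots, Z_N$ are of finite type whenever $X$ is.
\end{rem}

\end{document}
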